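\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hypertexnames=false]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{astala}[equation]{Astala's Dimension Theorem}
\newtheorem{mtheo}[equation]{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\C{\mathbb C}
\def\D{\mathbb D}
\def\HH{\mathcal H}
\def\diam{\operatorname{diam}}

\title[A Short Proof of Astala's Conjecture]
{A Short Proof of Astala's Conjecture on Quasiconformal Distortion of Hausdorff Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lacey, Sawyer and Uriarte-Tuero proved that for a planar $K$-quasiconformal map $\phi$ and a compact set $E$,
\[
\HH^t(E)=0\quad\Longrightarrow\quad \HH^{t'}(\phi E)=0,
\qquad t'=\frac{2Kt}{2+(K-1)t}.
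\]
We give a short proof which needs neither weighted estimates for singular integrals nor a reduction to small dilatation. Their place is taken by the isoperimetric inequality and an induction on the number of disks in a covering. The argument also gives the known sharp bounds for Hausdorff content and Hausdorff measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\ge1$. A \emph{$K$-quasiconformal} map between two domains of the plane is a sense-preserving homeomorphism $\phi:\Omega\to\Omega'$ of class $W^{1,2}_{\mathrm{loc}}$ whose differential and Jacobian are related by
\[
|D\phi|^2\le K J_\phi\qquad\text{a.e.\ in }\Omega .
\]
Such a map can change the Hausdorff dimension of a set. Astala \cite{A} determined by how much, as a corollary of his theorem on area distortion. Throughout we write
\[
t'=\frac{2Kt}{2+(K-1)t},\qquad 0\le t\le 2 .
\]

\begin{astala}
If $\phi$ is $K$-quasiconformal on $\Omega$ and $E\subset\Omega$ is a compact set of dimension $t$, then $\dim(\phi E)\le t'$. The number $t'$ cannot be lowered.
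\end{astala}

In \cite[Question 4.4]{A} he asked for the corresponding statement about Hausdorff measures. It was established by Lacey, Sawyer and Uriarte-Tuero \cite{LSU}, and our purpose is to give it a simpler proof.

\begin{mtheo}[Lacey, Sawyer, Uriarte-Tuero]\label{t.main}
Let $\phi:\Omega\to\Omega'$ be $K$-quasiconformal and let $0\le t\le2$. Every compact $E\subset\Omega$ with $\HH^t(E)=0$ satisfies $\HH^{t'}(\phi E)=0$.
\end{mtheo}

The case $t'=1$ had been settled in \cite{ACMOU}, and examples showing sharpness are in \cite{U}. The proof in \cite{LSU} covers $E$ by squares that obey a packing condition, and factors the map into a part that is conformal outside the squares and a part that is conformal inside their images. The inside part is governed by an inequality of Astala and Nesi \cite{AN}. The difficulty lies in the outside part. It is handled by a weighted $L^2$ bound for the Beurling transform and a Neumann series, which converges when the dilatation is small. A general map must therefore be written first as a composition of maps of small dilatation.

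Volberg \cite{V} shortened the proof of the weighted bound. Another proof of it is given by Astala, Clop, Tolsa, Uriarte-Tuero and Verdera \cite{ACTUV}, who extend the method to Riesz capacities and, following Tolsa \cite{T}, to sets of finite measure. Both papers keep the scheme just described. For a recent approach to the dimension theorem see \cite{FRY}.

We retain from \cite{LSU} the packing condition and the factorization, the latter going back to \cite{A}. What is new is that we ask the outside part to behave well on only \emph{half} of the covering, which for us consists of disks. The isoperimetric inequality bounds the logarithm of the expansion of each disk by an integral with a positive kernel. By the packing condition and Fubini's theorem these integrals are bounded on average. So half of the disks, counted with weight $r^t$, are expanded by a bounded factor, however large $K$ may be. For the remaining disks we factor the original map afresh, and the successive contributions form a geometric series. No weighted norm inequality, maximal function, Neumann series or decomposition into maps of small dilatation is needed.

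The individual tools have earlier sources. Our use of the isoperimetric inequality is the classical one from the proof of Morrey's H\"older estimate \cite{M,AIM}; related area bounds are in \cite{BGMR}. The integral it produces is that of the Teichm\"uller--Wittich theorem \cite[Chapter V]{LV}. The Fubini computation also occurs in \cite[Section 3]{ACTUV}, as a step toward the weighted bound. For the inside part we reprove the inequality of \cite{AN} by the method of Astala \cite{A} and Eremenko and Hamilton \cite{EH}, so that only classical facts about quasiconformal maps are assumed.

Section~\ref{s.principal} lists these facts, states two Propositions and a Lemma, and deduces the Main Theorem. The Propositions are proved in Sections~\ref{s.packing} and~\ref{s.outside}, and the Lemma in Section~\ref{s.lemma}. Constants written $C(K)$ or $C(K,t)$ depend only on the indicated parameters and may change between occurrences.

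\section{Principal Propositions}\label{s.principal}

Disks are open, $\D$ is the unit disk, and $aB=B(z,ar)$ when $B=B(z,r)$. We write $|X|$ for the area of $X$. The content $\HH^t_\infty(E)$ is the infimum of $\sum(\diam X_i)^t$ over all countable coverings of $E$; for $t>0$ it vanishes exactly when $\HH^t(E)$ does. The Beltrami coefficient of $f$ is $\mu_f=f_{\bar z}/f_z$, so that $K$-quasiconformality means $|\mu_f|\le k:=\frac{K-1}{K+1}$. Statements about Beltrami coefficients are understood to hold almost everywhere. A quasiconformal homeomorphism $f$ of $\C$ is \emph{principal} if $\mu_f$ vanishes outside a bounded set and $f(z)=z+O(1/z)$ at infinity.

We use four standard facts, all of which can be found in \cite[Chapters 3 and 5]{AIM}.

\begin{itemize}
\item[(Q1)] A quasiconformal map $f$ is differentiable almost everywhere, and $|f(X)|=\int_XJ_f\,dA$ for measurable $X$. If $f$ is defined on $\C$, it is absolutely continuous on almost every circle with a given center.

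\item[(Q2)] (Measurable Riemann mapping theorem \cite{AB}.) Let $\nu$ be measurable with bounded support and $|\nu|\le1$. For each $\lambda\in\D$ there is a unique principal map $f_\lambda$ with coefficient $\lambda\nu$, and $\lambda\mapsto f_\lambda(z)$ is holomorphic for each $z$.

\item[(Q3)] If $f$ and $h$ are quasiconformal on the same open set, then $g=f\circ h^{-1}$ is quasiconformal and
$|\mu_g\circ h|=|\mu_f-\mu_h|/|1-\overline{\mu_h}\mu_f|$.
A quasiconformal map is conformal on any open set where its coefficient vanishes.

\item[(Q4)] (Quasisymmetry.) If $f:\C\to\C$ is $K$-quasiconformal and $B=B(z,r)$, then $f(B)$ contains the disk about $f(z)$ of radius $c(K)\diam f(6B)$, where $c(K)>0$. In particular $\diam f(6B)\le C(K)|f(B)|^{1/2}$.
\end{itemize}

The Main Theorem is immediate if $t=0$, when $E$ is empty; if $t=2$, by (Q1); and if $K=1$, when $\phi$ is locally Lipschitz. From now on $0<t<2$ and $K>1$. We set
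\begin{equation}\label{e.exponents}
q=\frac K{K-1},\qquad \theta=\frac{t'}{Kt}=\frac2{2+(K-1)t},
\qquad\text{so that}\quad \frac{t'}{2q}=1-\theta .
\end{equation}

Call a finite family of disks $B_j=B(z_j,r_j)$ \emph{$t$-packed} if the doubles $2B_j$ are pairwise disjoint and
\begin{equation}\label{e.pack}
\sum_{j\,:\,B_j\subset B(z,r)}r_j^t\le r^t\qquad\text{for all }z\in\C,\ r>0 .
\end{equation}
Note that a subfamily of a $t$-packed family is $t$-packed. The Main Theorem rests on the following estimate.

\begin{lemma}\label{l.main}
Let $f$ be a principal $K$-quasiconformal map with $\mu_f=0$ outside $\D$. Every $t$-packed family of disks $B_j\subset\D$ satisfies
\begin{equation}\label{e.main}
\sum_j|f(B_j)|^{t'/2}\le C(K,t)\Bigl(\sum_jr_j^t\Bigr)^{\theta}.
\end{equation}
\end{lemma}

The first Proposition supplies packed families. It is a version for disks of the dyadic construction in \cite{LSU}.

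\begin{proposition}\label{p.packing}
Let $E$ be compact with $\HH^t_\infty(E)<M$. There is a $t$-packed family of disks $B_j$, each meeting $E$, such that $E\subset\bigcup_j6B_j$ and $\sum_jr_j^t<M$.
\end{proposition}

The second is our estimate for the conformal outside part, and is the key to Lemma~\ref{l.main}.

\begin{proposition}\label{p.outside}
Let $\{B_j\}$ be $t$-packed, and let $h$ be a principal $K$-quasiconformal map with $\mu_h=0$ outside $\bigcup_jB_j$. Then
\[
\sum_{j\,:\,|h(B_j)|>\Lambda|B_j|}r_j^t\le\frac12\sum_jr_j^t,
\qquad\text{where}\quad\Lambda=\exp\frac{16(K-1)}{2-t}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t.main}]
After rescaling we may assume $E\subset\frac12\D$. Let $f$ be the principal map whose coefficient is $\mu_\phi$ on $\Omega\cap\D$ and zero elsewhere. By (Q3), $\phi\circ f^{-1}$ is conformal, hence locally Lipschitz, near $fE$. So it is enough to show that $\HH^{t'}_\infty(fE)=0$.

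Apply Proposition~\ref{p.packing} with any $0<M\le4^{-t}$. The disks $B_j$ meet $\frac12\D$ and have radii less than $\frac14$, so they lie in $\D$. By (Q4) and Lemma~\ref{l.main},
\begin{equation}\label{e.final}
\HH^{t'}_\infty(fE)\le\sum_j\bigl(\diam f(6B_j)\bigr)^{t'}
\le C(K)\sum_j|f(B_j)|^{t'/2}\le C(K,t)M^\theta .
\end{equation}
Now let $M\to0$.
\end{proof}

\section{The Proof of Proposition~\ref{p.packing}}\label{s.packing}

A set of diameter $d$ lies in an open disk of any radius larger than $d$. By compactness, $E$ therefore has finite coverings by disks $B_j$ with $\sum r_j^t<M$. Among them choose one with the \emph{fewest} disks. Each of its disks meets $E$.

This covering satisfies \eqref{e.pack}. Indeed, if \eqref{e.pack} failed for $B(z,r)$, that disk would contain at least two of the $B_j$. Replacing all the $B_j$ it contains by $B(z,r)$ itself would lower both $\sum r_j^t$ and the number of disks.

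Now go through the disks in order of decreasing radius, keeping a disk when its double misses the doubles of those already kept. The disks kept form a $t$-packed family. If $B_i$ is discarded, then $2B_i$ meets $2B_j$ for some kept disk with $r_j\ge r_i$, and so $B_i\subset6B_j$. \qed

\section{Area bounds from the isoperimetric inequality}\label{s.outside}

We derive Proposition~\ref{p.outside} from a bound for a single disk.

\begin{lemma}\label{l.iso}
Let $h$ be a principal $K$-quasiconformal map with $\mu_h=0$ outside a bounded open set $U$. For every disk $B=B(z_0,r)$,
\begin{equation}\label{e.iso}
|h(B)|\le|B|\exp\Bigl(\frac{K-1}\pi\int_{U\setminus B}\frac{dA(z)}{|z-z_0|^2}\Bigr).
\end{equation}
In particular, $|h(B)|\le|B|$ if $\mu_h=0$ outside $B$.
\end{lemma}

\begin{proof}
Let $\Gamma_\rho$ be the circle $|z-z_0|=\rho$, let $\ell(\rho)$ be the length of $\Gamma_\rho\cap U$, and put $a(\rho)=|h(B(z_0,\rho))|$. By (Q1), $a$ is locally absolutely continuous, and $a'(\rho)=\int_{\Gamma_\rho}J_h\,|dz|$ for almost every $\rho$. Also $|Dh|^2\le(1+(K-1)\chi_U)J_h$ almost everywhere. For almost every $\rho$, the isoperimetric inequality for the Jordan curve $h(\Gamma_\rho)$ and the Cauchy--Schwarz inequality give
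\[
4\pi a(\rho)\le\Bigl(\int_{\Gamma_\rho}|Dh|\,|dz|\Bigr)^2
\le\bigl(2\pi\rho+(K-1)\ell(\rho)\bigr)\,a'(\rho).
\]
Since $(1+x)^{-1}\ge1-x$ for $x\ge0$, it follows that
\[
\frac d{d\rho}\log\frac{a(\rho)}{\pi\rho^2}
\ge\frac2\rho\Bigl(1+\frac{(K-1)\ell(\rho)}{2\pi\rho}\Bigr)^{-1}-\frac2\rho
\ge-\frac{K-1}\pi\,\frac{\ell(\rho)}{\rho^2}.
\]
As $h(z)-z$ is bounded, $a(\rho)/(\pi\rho^2)\to1$ when $\rho\to\infty$. Integrating from $r$ to $\infty$ yields \eqref{e.iso}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.outside}]
Put
\[
U=\bigcup_jB_j,\qquad I_j=\frac1\pi\int_{U\setminus B_j}\frac{dA(z)}{|z-z_j|^2}.
\]
Fix $i$ and $z\in B_i$. For $j\ne i$ we have $|z-z_j|\ge r_i+2r_j$, because the doubles are disjoint. Hence $|z-z_j|<\rho$ forces both $\rho>r_i$ and $B_j\subset B(z,2\rho)$. Writing $d^{-2}=\int_d^\infty2\rho^{-3}\,d\rho$ and using \eqref{e.pack}, we get
\begin{equation}\label{e.potential}
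\sum_{j\ne i}\frac{r_j^t}{|z-z_j|^2}
\le\int_{r_i}^\infty(2\rho)^t\,\frac{2\,d\rho}{\rho^3}
\le\frac8{2-t}\,\frac{r_i^t}{r_i^2}.
\end{equation}
Integrate over $B_i$ and sum over $i$:
\[
\sum_jr_j^tI_j=\frac1\pi\sum_i\int_{B_i}\sum_{j\ne i}\frac{r_j^t}{|z-z_j|^2}\,dA(z)
\le\frac8{2-t}\sum_ir_i^t .
\]
So the indices with $I_j>16/(2-t)$ carry at most half of $\sum r_j^t$. For every other index, Lemma~\ref{l.iso} gives $|h(B_j)|\le e^{(K-1)I_j}|B_j|\le\Lambda|B_j|$.
\end{proof}

\section{The Proof of Lemma~\ref{l.main}}\label{s.lemma}

For the conformal inside part we need the following inequality, due to Astala and Nesi \cite[Lemma 5.2]{AN}. Recall that $q=K/(K-1)$.

\begin{lemma}\label{l.inside}
Let $g$ be a principal $K$-quasiconformal map with $\mu_g=0$ outside a disk $D$. If $g$ is conformal on an open set $V\subset D$, then
\[
\int_V|g'|^{2q}\,dA\le|D| .
\]
\end{lemma}

\begin{proof}
For $\lambda\in\D$ let $g_\lambda$ be the principal map with coefficient $\lambda\mu_g/k$. Then $g_0$ is the identity, $g_k=g$, and each $g_\lambda$ is conformal on $V$. On $\D\times V$ the function $g_\lambda(z)$ is holomorphic in each variable, hence jointly. Its $z$-derivative $g_\lambda'(z)$ is therefore holomorphic there, and has no zeros because $g_\lambda$ is injective. By the last assertion of Lemma~\ref{l.iso},
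\begin{equation}\label{e.area}
\int_V|g_\lambda'|^2\,dA\le|g_\lambda(D)|\le|D| .
\end{equation}

Fix a compact $X\subset V$ of positive area. Put $Z=\int_X|g'|^{2q}\,dA$, and let $p=|g'|^{2q}/Z$, a continuous positive probability density on $X$. The function
\[
u(\lambda)=\int_Xp\,\log\frac{|D|\,p}{|g_\lambda'|^2}\,dA
\]
is harmonic in $\D$. It is nonnegative, since by Jensen's inequality and \eqref{e.area}
\[
-u(\lambda)\le\log\Bigl(\frac1{|D|}\int_X|g_\lambda'|^2\,dA\Bigr)\le0 .
\]
Harnack's inequality gives $u(0)\le\frac{1+k}{1-k}\,u(k)=Ku(k)$, that is,
\[
0\le\frac{Ku(k)-u(0)}{K-1}
=\int_Xp\,\log\frac{|D|\,p}{|g'|^{2q}}\,dA=\log\frac{|D|}Z .
\]
Thus $Z\le|D|$, and we let $X$ exhaust $V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.main}]
Let $U=\bigcup_jB_j$ and $S=\sum_jr_j^t$. Let $h$ be the principal map with coefficient $\chi_U\mu_f$, and write $f=g\circ h$. By (Q3), $g$ is a principal $K$-quasiconformal map, conformal on $h(U)$, with $\mu_g=0$ outside $h(\D)$. Lemma~\ref{l.iso} gives $|h(\D)|\le\pi$, so by (Q4) the set $h(\D)$ lies in a disk of area at most $C(K)$. Lemma~\ref{l.inside} now shows that
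\begin{equation}\label{e.energy}
\sum_je_j\le C(K),\qquad\text{where}\quad e_j=\int_{h(B_j)}|g'|^{2q}\,dA .
\end{equation}

Call $B_j$ \emph{good} if $|h(B_j)|\le\Lambda|B_j|$, and \emph{bad} otherwise. For a good disk, H\"older's inequality with exponents $q$ and $K$ gives
\[
|f(B_j)|=\int_{h(B_j)}|g'|^2\,dA\le e_j^{1/q}\,(\pi\Lambda r_j^2)^{1/K}.
\]
Raise this to the power $t'/2$ and sum. By \eqref{e.exponents}, H\"older's inequality and \eqref{e.energy},
\begin{equation}\label{e.good}
\sum_{B_j\text{ good}}|f(B_j)|^{t'/2}
\le C(K,t)\sum_je_j^{1-\theta}\,(r_j^t)^\theta\le C_0S^\theta ,
\end{equation}
where $C_0$ depends only on $K$ and $t$.

We now prove \eqref{e.main}, with the constant $C_1=C_0/(1-2^{-\theta})$, by induction on the number of disks. For the empty family there is nothing to prove. For a nonempty family, Proposition~\ref{p.outside} shows that the bad disks have $\sum r_j^t\le S/2$. They thus form a proper subfamily, which is again $t$-packed. Inequality \eqref{e.main} concerns only $f$ and the disks, and not the factorization, so the induction hypothesis applies to this subfamily. Together with \eqref{e.good} it gives
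\[
\sum_j|f(B_j)|^{t'/2}\le C_0S^\theta+C_1(S/2)^\theta=C_1S^\theta .\qedhere
\]
\end{proof}

The proof of the Main Theorem is complete. We end by recovering its two known quantitative forms.

\begin{remark}\label{r.content}
Let $\phi:\C\to\C$ be $K$-quasiconformal and let $E$ be a compact subset of a disk $B$. Then, as in \cite{LSU},
\begin{equation}\label{e.content}
\frac{\HH^{t'}_\infty(\phi E)}{(\diam\phi B)^{t'}}
\le C(K,t)\Bigl(\frac{\HH^t_\infty(E)}{(\diam B)^t}\Bigr)^{\theta}.
\end{equation}
To see this, take $B=\frac12\D$ and let $f$ be as in the proof of Theorem~\ref{t.main}. We have $\diam f(\D)\le C(K)$ by Lemma~\ref{l.iso} and (Q4), and $\diam f(\D)\ge1$ because $\int_{|z|=1}(f(z)-f(0))z^{-2}\,dz=2\pi i$. Therefore $\HH^{t'}_\infty(fE)\le C(K,t)\HH^t_\infty(E)^\theta$: this follows from \eqref{e.final} if $\HH^t_\infty(E)<4^{-t}$, and from the upper bound on $\diam f(\D)$ otherwise.

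It remains to pass from $f$ to $\phi$. For $z\in B$ we have $B(z,\frac12)\subset\D\subset B(z,3)$, so by (Q4) the set $f(\D)$ contains the disk of radius $c(K)$ about $f(z)$. The map $\phi\circ f^{-1}$ is holomorphic on $f(\D)$, and the image $\phi(\D)$ has diameter at most $C(K)\diam\phi B$. By Cauchy's estimates this map is Lipschitz on $f(B)$ with constant $C(K)\diam\phi B$, which proves \eqref{e.content}.
\end{remark}

\begin{remark}
Inequality \eqref{e.content} also holds with the measures $\HH^{t'}$ and $\HH^t$ in place of the contents. This is Tolsa's theorem \cite{T}, \cite[Theorem 1.2]{ACTUV}. To obtain it, put $s=1+t/2\in(t,2)$, take $L>0$, and replace $r^t$ by
\[
\gamma(r)=r^t+Lr^s
\]
in \eqref{e.pack} and in all sums over disks. Once a finite covering with $\sum\gamma(r_j)<M$ is given, Section~\ref{s.packing} uses only that $\gamma$ is positive and increasing. Since $\gamma(2\rho)\le(2\rho/r_i)^s\gamma(r_i)$ for $\rho\ge r_i$, the bound in \eqref{e.potential} becomes $\frac8{2-s}\gamma(r_i)r_i^{-2}$. So Proposition~\ref{p.outside} holds with $2-s$ in place of $2-t$ in $\Lambda$. In \eqref{e.good} we use $r_j^t\le\gamma(r_j)$. No constant depends on $L$.

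Now let $E\subset\frac12\D$ be compact with $\HH^t(E)<M$. As $\gamma(r)/r^t\to1$ when $r\to0$, a finite covering with $\sum\gamma(r_j)<M$ exists for every $L$. The resulting packed disks have radii at most $(M/L)^{1/s}$. For large $L$ they lie in $\D$, and as in \eqref{e.final},
\[
\sum_j\bigl(\diam f(6B_j)\bigr)^{t'}\le C(K,t)M^\theta .
\]
The diameters in this sum tend to zero uniformly as $L\to\infty$. Hence $\HH^{t'}(fE)\le C(K,t)M^\theta$, and we pass from $f$ to $\phi$ as in Remark~\ref{r.content}.
\end{remark}

\end{document}
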